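\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_+}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ptl}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sty}{\mathrm{supp}_{t,y}\,}
\newcommand{\lip}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A Short Construction for the 3D Prandtl System]{A Short Construction of
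H\"older Continuous Solutions to the Three-dimensional Prandtl System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using plane waves with frozen coefficients on a fixed grid, we give a short,
self-contained proof of the theorem of Luo and Xin on H\"older continuous weak
solutions to the three-dimensional Prandtl system. The proof uses no
mollification and no transport estimates, and each new stress is given by an
explicit local formula. It also raises the H\"older exponents from
$(\frac1{21}-,\frac1{10}-)$ to $(\frac1{19}-,\frac17-)$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns the Prandtl system in three space dimensions,
\begin{equation}\label{eq:Prandtl}
\begin{cases}
\ptl_t u+(u\cdot\nabla_x)u+v\ptl_y u+\nabla_xP=\ptl_y^2u,\\
\nabla_x\cdot u+\ptl_yv=0,\\
u|_{t=0}=u_0,\quad (u,v)|_{y=0}=0,\quad \lim_{y\to+\infty}u=U,
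\end{cases}
\end{equation}
posed for $t\in\Rp=(0,\infty)$, $x\in\T^2=\R^2/\Z^2$ and $y\in\Rp$. The unknowns
are the tangential velocity $u\in\R^2$ and the vertical velocity $v\in\R$. The
outer flow $U(t,x)$ and its pressure $P(t,x)$ are prescribed, subject to
$\ptl_tU+(U\cdot\nabla_x)U+\nabla_xP=0$.

The system models the thin layer in which a slightly viscous fluid adjusts to the
no-slip condition at a wall. It is locally well-posed for analytic data
\cite{SC98}. In two dimensions, monotone data give local classical solutions
\cite{OS99}, and global weak solutions if the pressure is favorable \cite{XZ04}.
In three dimensions the layer can also move across the direction of $U$. Liu, Wang
and Yang proved local well-posedness under a structural condition that rules out
such secondary flows \cite{LWY17}, and ill-posedness results when the condition
fails \cite{LWY16}.

Luo and Xin \cite{LX} used convex integration to produce H\"older continuous weak
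solutions to \eqref{eq:Prandtl}, including solutions with secondary flows. Related
constructions give H\"older solutions to the Boussinesq system with vertical
viscosity \cite{TZ}, generalized weak solutions to the two-dimensional Prandtl
system \cite{BMT23}, and admissible weak solutions to the hydrostatic Euler
equations \cite{BMT26}. Our aim is a simpler proof of the main theorem of
\cite{LX}.

\begin{Definition}
A weak solution to \eqref{eq:Prandtl} is a pair $(u,v)$, continuous on
$[0,\infty)\times\T^2\times[0,\infty)$, that takes the initial and boundary values
and satisfies the two equations as distributions, with the convection terms read as
$\nabla_x\cdot(u\otimes u)+\ptl_y(vu)$.
\end{Definition}

As in \cite{LX}, write $\sty f$ for the projection of the support of $f$ to the
$(t,y)$-plane, and put
\begin{gather*}
[f]_{\alpha,\beta}=\sup\frac{|f(t,x,y)-f(t',x',y')|}
{|t-t'|^\alpha+|x-x'|^\alpha+|y-y'|^\beta},\\
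N(D;\rho,\rho')=D+(-\rho,\rho)\times(-\rho',\rho')\qquad(D\subset\R^2).
\end{gather*}

\begin{Theorem}\label{Thm:Prandtl}
Let $(u_C,v_C)$ be a classical ($C^1$) solution to \eqref{eq:Prandtl} or, more
generally, a weak solution that is locally Lipschitz in $\Rp\times\T^2\times\Rp$.
Let $(\underline u,\underline v)$ satisfy
$(\underline u-u_C,\underline v-v_C)\in C_c^\infty(\Rp\times\T^2\times\Rp)$ and
\begin{equation}\label{eq:hyp}
\nabla_x\cdot\underline u+\ptl_y\underline v=0,\qquad
\int_{\T^2}(\underline u-u_C)(t,x,y)\,dx=0\quad\text{for all }(t,y).
\end{equation}
Put $D=\sty(\underline u-u_C,\underline v-v_C)$, and let $\rho>0$ be such that the
closure of $\Omega=N(D;\rho,\rho^{1/2})$ lies in $\Rp\times\Rp$. Then
\eqref{eq:Prandtl} has weak solutions $(u_k,v_k)$, $k\ge1$, with
\begin{gather}
[u_k-\underline u,v_k-\underline v]_{\alpha,\beta}<\infty\quad
\text{for all }0<\alpha<\tfrac1{19},\ 0<\beta<\tfrac17,\label{eq:holder}\\
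\sty(u_k-\underline u,v_k-\underline v)\subset\Omega,\label{eq:support}
\end{gather}
and $(u_k-\underline u,v_k-\underline v)\rightharpoonup0$ weakly-$*$ in
$L^\infty(\Rp\times\T^2\times\Rp)$.
\end{Theorem}

\begin{Remark}
This contains \cite[Theorem 1]{LX}, where the seminorm in \eqref{eq:holder} is
bounded by a constant depending on $k$ for $\alpha=\frac1{21}-\epsilon$ and
$\beta=\frac1{10}-\epsilon$. The iteration there starts from a smooth
$(\underline u,\underline v)$.
\end{Remark}

The same argument applies to the Euler equations with vertical viscosity,
\begin{equation}\label{eq:Euler}
\ptl_t\bu+\dv(\bu\otimes\bu)+\nabla q=\ptl_y^2\bu,\qquad \dv\bu=0,
\qquad (x,y)\in\T^3,
\end{equation}
and gives \cite[Theorem 2]{LX} with the new exponents.

\begin{Theorem}\label{Thm:Euler}
The system \eqref{eq:Euler} has a continuous weak solution $(\bu,q)$, compactly
supported in time, with $\bu\not\equiv0$ and $[\bu]_{\alpha,\beta}<\infty$ for all
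$0<\alpha<\frac1{19}$ and $0<\beta<\frac17$.
\end{Theorem}

Let us say what is borrowed and what is changed.

The iteration on a Reynolds stress, with waves that travel at a locally constant
speed, is due to De Lellis and Sz\'ekelyhidi \cite{DS13}. Removing one rank-one
tensor at a time goes back to Nash \cite{Nash} (see also \cite{CDS}), and was
brought to continuous solutions of fluid equations by Isett and Vicol \cite{IV}.
From \cite{LX} we take the key idea of oscillating only in $x$. We also take from
there the linear phases and constant amplitudes on anisotropic cells, the addition
of a function of $(t,y)$ to the stress, and the initial stress. Neighboring waves
are separated according to parity as in \cite{DS13,Isett,LX}. Localized waves of a
similar form appear in \cite{EPP}.

The proof in \cite{LX} mollifies the velocity, transports the cells by its flow,
and tracks material derivatives. It finds the new stress by a high-order expansion
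followed by the integral operator of Isett and Oh \cite{IO}. Three changes let us
dispense with all of this.

First, our cells do not move, and the old velocity and stress enter the waves only
through their values at the centers of the cells. Hence Lipschitz bounds are all
that the iteration has to carry.

Second, we cancel the stress with two rank-one tensors of variable direction,
instead of three of fixed direction. This more than pays for the fixed grid, with
which three steps would give only the exponent $\frac1{28}$. A reduction from three
steps to two was made for isometric immersions in \cite{DIS}, using conformal
coordinates. Here pointwise linear algebra suffices, since each cell has its own
phase.

Third, no divergence equation is solved during the iteration. Each wave is the
Laplacian of a potential, and each oscillatory interaction is a Laplacian up to a
small tensor. Both are then handled by the standard identity \eqref{eq:S} below.
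Potentials serve similar purposes in \cite{DS09,BMNV}.

Section \ref{sec:outline} states the iteration lemma and the single step on which
it rests. The step is constructed in Section \ref{sec:corrections}. Section
\ref{sec:estimates} contains the estimates and completes the proof of both lemmas.
The theorems are deduced in Section \ref{sec:proofs}.

\subsection*{Notations}
We work on $X=\R\times\T^2\times\R$, with points $z=(t,x,y)$. Bold letters denote
$\R^3$-valued fields, for instance $\bu=(u,v)$. The operators $\nabla$, $\dv$,
$\curl$ and $\Delta$ act in $(x_1,x_2,y)$, and $(\dv T)_i=\sum_j\ptl_jT_{ij}$ for a
matrix field $T$. The space of symmetric $3\times3$ matrices is $\Sym$. We write
$\|\cdot\|$ for the $L^\infty$ norm and, for Lipschitz $f$ and $M\ge1$,
\[
\lip fM=M^{-3}\|\nabla_{t,x}f\|+M^{-1}\|\ptl_yf\|.
\]
Thus $\lip f{KM}\le K^{-1}\lip fM$ for $K\ge1$. Finally, the $\Sym$-valued operator
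$\cS\bg=\nabla\bg+(\nabla\bg)^T-(\dv\bg)I$ satisfies
\begin{equation}\label{eq:S}
\dv\cS\bg=\Delta\bg .
\end{equation}

\section{Outline and the Main Iteration Lemma}\label{sec:outline}

\subsection{Outline of the scheme}
For a continuous field $\bu$, define the distribution
\[
\cF(\bu)=\ptl_t\bu+\dv(\bu\otimes\bu)-\ptl_y^2\bu .
\]
The momentum equation in \eqref{eq:Prandtl} says that the first two components of
$\cF(\bu)$ equal $-\nabla_xP$. It does not see a term $\dv(qJ)$ with
$J=e_3\otimes e_3$. In \eqref{eq:Euler}, a term $\dv(qJ)$ with $J=I$ is a pressure
gradient. We therefore fix
\[
J=e_3\otimes e_3\ \text{ for Theorem \ref{Thm:Prandtl}},\qquad
J=I\ \text{ for Theorem \ref{Thm:Euler}}.
\]
Given an error $\dv R$ with $R$ symmetric, we shall remove it modulo terms
$\dv(qJ)$. One stage of the iteration consists of two steps. It changes the
velocity by $O(\delta)$ and reduces $R$ from $O(\delta^2)$ to $O(\delta^3)$.

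\subsection{The main iteration lemma}
Fix a number $A\ge1$.

\begin{Definition}
Let $\bu:X\to\R^3$ and $R:X\to\Sym$ be Lipschitz, with $R$ compactly supported. The
pair $(\bu,R)$ has level $(\delta,M)$ if
\[
0<\delta\le1,\qquad M\ge\delta^{-2},\qquad \lip{\bu}{M}\le1,\qquad
\|R\|+\delta\lip RM\le A\delta^2 .
\]
\end{Definition}

\begin{Lemma}\label{Lemma:Iteration}
There are constants $C_1=C_1(A)$ and $C_2=C_2(A,B)\ge1$ with the following
property. Let $(\bu,R)$ have level $(\delta,M)$, with $\|\bu\|\le B$. Then there
are a smooth divergence-free field $\bg$, a continuous function $q$ and a stress
$\tilde R$ such that, with $\bw=\Delta\bg$, the pair $(\bu+\bw,\tilde R)$ has level
$(\delta^{3/2},C_2\delta^{-2}M)$, and
\begin{gather}
\cF(\bu+\bw)-\cF(\bu)=\dv(\tilde R-R-qJ),\label{eq:stage}\\
\|\bw\|+M\|\bg\|+\|q\|\le C_1\delta .\label{est:stage}
\end{gather}
Moreover, $\sty(\bg,q,\tilde R)$ lies within distance $3/M$ of $\sty R$.
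\end{Lemma}

Each of the two steps adds a prescribed tensor $\ba\otimes\ba$ to the stress.

\begin{Lemma}\label{Lemma:Step}
Let $0<\delta\le1$, $K\ge\delta^{-1}$ and $M\ge\delta^{-2}$. Let
$\bu,\ba:X\to\R^3$ be Lipschitz, with $\ba$ compactly supported and
\begin{equation}\label{eq:step-hyp}
\|\bu\|+\lip{\bu}{M}+\delta^{-1}\|\ba\|+\lip{\ba}{M}\le\Gamma .
\end{equation}
Then there are a smooth divergence-free field $\bg$ and a Lipschitz map
$E:X\to\Sym$ such that, with $\bw=\Delta\bg$,
\begin{gather}
\cF(\bu+\bw)-\cF(\bu)=\dv(\ba\otimes\ba+E),\label{eq:step}\\
\|\bw\|+M\|\bg\|\le C_0\|\ba\|,\qquad \lip{\bw}{KM}\le C_\Gamma,\label{est:w}\\
\|E\|+\delta\lip E{KM}\le C_\Gamma\,\delta^2/K.\label{est:E}
\end{gather}
Here $C_0$ is an absolute constant and $C_\Gamma$ depends only on $\Gamma$.
Moreover, $\sty(\bg,E)$ lies within distance $2/M$ of $\sty\ba$.
\end{Lemma}

\section{The Corrections}\label{sec:corrections}

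We now construct the fields $\bg$ and $E$ of Lemma \ref{Lemma:Step}. Until that
lemma is proved, $\lesssim$ denotes an inequality up to a constant depending only
on $\Gamma$.

\subsection{Preliminaries}
Set
\[
\sigma=\frac\delta K,\qquad \mu=\frac M\sigma,\qquad
\nu=2\Big\lceil\frac{M^3}\sigma\Big\rceil,\qquad \lambda=\frac{(KM)^3}\delta .
\]
The cells will have size $1/\nu$ in $(t,x)$ and $1/\mu$ in $y$, so that $\bu$ and
$\ba$ vary by $O(\sigma)$ on each. The waves will have frequency about $\lambda$.
Since $\sigma\lambda=K^2M^3$, the assumptions $K\ge\delta^{-1}$ and
$M\ge\delta^{-2}$ give
\begin{equation}\label{eq:param}
\sigma\le1,\qquad M\le\mu\le\nu\le4\sigma\lambda,\qquad \mu^2\le\sigma\lambda .
\end{equation}

Regard functions on $X$ as $x$-periodic functions on $\R^4$. Fix
$\chi\in C_c^\infty((-1,1)^4)$ with $\sum_{\ka\in\Z^4}\chi^2(\cdot-\ka)=1$. For
$\ka=(\ka_0,\ka_1,\ka_2,\ka_3)\in\Z^4$, put
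\[
\chi_\ka(z)=\chi\big((\nu t,\nu x,\mu y)-\ka\big),\qquad
Q_\ka=\{z:(\nu t,\nu x,\mu y)-\ka\in(-1,1)^4\}.
\]
Each point belongs to at most $16$ cells $Q_\ka$. Number the classes of $\Z^4$
modulo $2$ from $1$ to $16$, and let $m_\ka$ be the number of the class of $\ka$.
Two distinct cells that meet have different numbers. With
$z_\ka=(t_\ka,x_\ka,y_\ka)$ the center of $Q_\ka$, put
\[
\bu_\ka=\bu(z_\ka),\qquad \ba_\ka=\ba(z_\ka),\qquad
L_\ka=\ptl_t+\bu_\ka\cdot\nabla-\ptl_y^2 .
\]

\subsection{Corrections of the velocity}
For each $b\in\R^3$, choose a unit vector $n(b)\in\R^2\times\{0\}$ orthogonal to
$b$. The choice need not be continuous. Define
\[
\xi_\ka=m_\ka\lambda\,n(\ba_\ka),\qquad
\theta_\ka(t,x)=\xi_\ka\cdot\big((x-x_\ka,0)-t\,\bu_\ka\big).
\]
Then $\nabla\theta_\ka=\xi_\ka\perp\ba_\ka$. Also $\ptl_y\theta_\ka=0$ and
$(\ptl_t+\bu_\ka\cdot\nabla)\theta_\ka=0$, so
\begin{equation}\label{eq:commute}
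L_\ka(\chi_\ka\sin\theta_\ka)=(L_\ka\chi_\ka)\sin\theta_\ka .
\end{equation}
The potential, the wave and its principal part are
\begin{equation}\label{def:waves}
\begin{gathered}
\bg_\ka=\sqrt2\,|\xi_\ka|^{-4}
\curl\big(\chi_\ka\sin\theta_\ka\;\xi_\ka\times\ba_\ka\big),\\
\bw_\ka=\Delta\bg_\ka,\qquad
\bp_\ka=\sqrt2\,\chi_\ka\cos\theta_\ka\;\ba_\ka .
\end{gathered}
\end{equation}
Let $\bg$, $\bw$ and $\bp$ be their sums over $\ka$. These sums are locally finite,
$\dv\bg=0$, and $\bw=\Delta\bg$.

Since $\nu$ is an even integer, adding $\nu$ to $\ka_1$ or $\ka_2$ leaves
$\bu_\ka$, $\ba_\ka$ and $\xi_\ka$ unchanged, and translates $\chi_\ka$ and
$\theta_\ka$ by one period. Hence these sums, and those below, are periodic in $x$.

\subsection{The formula for the new stress}
We have
\begin{equation}\label{eq:expand}
\cF(\bu+\bw)-\cF(\bu)=(\ptl_t-\ptl_y^2)\bw+\dv(\bw\otimes\bu+\bu\otimes\bw)
+\dv(\bw\otimes\bw).
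\end{equation}
As $\bu_\ka$ is constant and $\dv\bw_\ka=0$, the identity \eqref{eq:S} gives
\[
(\ptl_t-\ptl_y^2)\bw_\ka+\dv(\bw_\ka\otimes\bu_\ka+\bu_\ka\otimes\bw_\ka)
=L_\ka\bw_\ka=\dv\cS L_\ka\bg_\ka .
\]
So the terms of \eqref{eq:expand} that are linear in $\bw$ add up to
$\dv(E_T+E_L)$, where
\[
E_T=\sum_\ka\cS L_\ka\bg_\ka,\qquad
E_L=\sum_\ka\big(\bw_\ka\otimes(\bu-\bu_\ka)+(\bu-\bu_\ka)\otimes\bw_\ka\big).
\]

For the quadratic term, let $\cI$ be the set of triples $(\ka,\ka',\pm)$ with
$Q_\ka\cap Q_{\ka'}\ne\emptyset$, other than the triples $(\ka,\ka,-)$. To each
triple in $\cI$ attach
\[
\theta=\theta_\ka\pm\theta_{\ka'},\qquad
\zeta=\nabla\theta=\xi_\ka\pm\xi_{\ka'},\qquad
T=\chi_\ka\chi_{\ka'}\cos\theta\;\ba_\ka\otimes\ba_{\ka'} .
\]
Either $m_\ka\ne m_{\ka'}$ or $\zeta=2\xi_\ka$, so in all cases
$|\zeta|\ge\lambda$. The product formula for cosines gives
$\bp\otimes\bp=\sum_\ka\chi_\ka^2\,\ba_\ka\otimes\ba_\ka+\sum_{\cI}T$. Therefore
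\[
\bw\otimes\bw=\ba\otimes\ba+E_S+\sum_{\cI}T,
\]
where
\[
E_S=(\bw\otimes\bw-\bp\otimes\bp)
+\sum_\ka\chi_\ka^2(\ba_\ka\otimes\ba_\ka-\ba\otimes\ba).
\]
The tensors $T$ are not small. However, $\Delta T-\cS\dv T$ has zero divergence by
\eqref{eq:S}, so $\sum_{\cI}T$ has the same divergence as
\[
E_H=\sum_{\cI}\Big(T+|\zeta|^{-2}\Delta T-|\zeta|^{-2}\cS\dv T\Big).
\]
This proves \eqref{eq:step} with
\[
E=E_T+E_L+E_S+E_H .
\]
The first three terms are clearly symmetric. So is $E_H$, because exchanging $\ka$
and $\ka'$ preserves $\cI$ and $|\zeta|$, and transposes $T$.

Both $\bg$ and $E$ vanish outside the union of the support of $\ba$ and the cells
with $\ba_\ka\ne0$. Since $1/\nu+1/\mu\le2/M$, they have the support stated in
Lemma \ref{Lemma:Step}.

\section{Estimates of the New Velocity and Stress}\label{sec:estimates}

Functions and their derivatives are estimated together, in the norm
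\[
|f|_*=\|f\|+\delta\lip f{KM}
=\|f\|+\lambda^{-1}\|\nabla_{t,x}f\|+\mu^{-1}\|\ptl_yf\| .
\]
We write $|f|_{*,Q}$ for the same norm on a cell $Q$. It satisfies
$|fh|_*\le|f|_*|h|_*$. The cells have bounded overlap, so to estimate a sum over
$\ka$ or over $\cI$ it suffices to estimate each term uniformly.

Call a smooth function $h$ an \emph{envelope of size $s$} if
$\|\nabla_{t,x}^i\ptl_y^jh\|\lesssim s\,\nu^i\mu^j$ for $i+j\le4$. Let $\theta$ be
an affine function of $(t,x)$ alone, with $|\nabla_{t,x}\theta|\lesssim\lambda$.
All our phases are of this kind, because $\|\bu\|\le\Gamma$. By \eqref{eq:param},
\[
|\nabla^ih|_*\lesssim s(\sigma\lambda)^i,\qquad
|\nabla^i\cos\theta|_*\lesssim\lambda^i\qquad(0\le i\le3).
\]
The Leibniz rule then gives, for $0\le i\le3$,
\begin{equation}\label{eq:rule}
|\nabla^i(h\cos\theta)|_*\lesssim s\lambda^i,\qquad
|\nabla^i(h\cos\theta)-h\nabla^i\cos\theta|_*\lesssim s\sigma\lambda^i,
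\end{equation}
and likewise for $\sin\theta$. The functions $\chi_\ka$ and $\chi_\ka\chi_{\ka'}$
are envelopes of size $1$.

\subsection{Estimates of the new velocity}
By \eqref{def:waves}, $\bw_\ka$ is a linear combination of third spatial
derivatives of $\chi_\ka\sin\theta_\ka$, and $\bg_\ka$ is a linear combination of
first ones. The coefficients are constants of size $O(\lambda^{-3}|\ba_\ka|)$. Each
spatial derivative costs at most an absolute constant times $\lambda$, since
$|\xi_\ka|\le16\lambda$ and $\mu\le\nu\le4\lambda$. Hence
$\|\bw\|+\lambda^2\|\bg\|\le C_0\|\ba\|$ with $C_0$ absolute. This gives the first
bound in \eqref{est:w}.

The part of $\bw_\ka$ in which all three derivatives fall on $\sin\theta_\ka$ is
\[
-\sqrt2\,|\xi_\ka|^{-2}\chi_\ka\cos\theta_\ka\;
\xi_\ka\times(\xi_\ka\times\ba_\ka)=\bp_\ka ,
\]
because $\xi_\ka\perp\ba_\ka$. So \eqref{eq:rule} and $|\ba_\ka|\lesssim\delta$
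yield
\begin{equation}\label{est:waves}
|\bw_\ka|_*+|\bp_\ka|_*\lesssim\delta,\qquad
|\bw_\ka-\bp_\ka|_*\lesssim\delta\sigma .
\end{equation}
In particular $\lip{\bw}{KM}\le\delta^{-1}|\bw|_*\lesssim1$, which completes
\eqref{est:w}.

\subsection{Estimates of the errors}
The claim \eqref{est:E} reads $|E|_*\lesssim\delta\sigma$.

\subsubsection{The terms $E_L$ and $E_S$}
By \eqref{eq:step-hyp}, the oscillation of $\bu$ and $\ba$ on a cell is
$\lesssim M^3/\nu+M/\mu\le2\sigma$. Also
$\delta\lip{\bu}{KM}+\delta\lip{\ba}{KM}\le\Gamma\sigma$. Thus
\begin{equation}\label{est:freeze}
|\bu-\bu_\ka|_{*,Q_\ka}+|\ba-\ba_\ka|_{*,Q_\ka}\lesssim\sigma .
\end{equation}
Together with \eqref{est:waves} and $|\ba|_*\lesssim\delta$, this gives
$|E_L|_*+|E_S|_*\lesssim\delta\sigma$.

\subsubsection{The transport-diffusion term $E_T$}
The function $L_\ka\chi_\ka$ is an envelope of size
$\nu+\mu^2\le5\sigma\lambda$. By \eqref{eq:commute}, $\cS L_\ka\bg_\ka$ is a linear
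combination of second spatial derivatives of $(L_\ka\chi_\ka)\sin\theta_\ka$, with
constant coefficients $\lesssim\delta\lambda^{-3}$. So \eqref{eq:rule} gives
\[
|E_T|_*\lesssim\delta\lambda^{-3}\cdot\sigma\lambda\cdot\lambda^2=\delta\sigma .
\]

\subsubsection{The interaction term $E_H$}
Fix a triple in $\cI$, and put $h=\chi_\ka\chi_{\ka'}$. Since
$\Delta\cos\theta=-|\zeta|^2\cos\theta$ and $|\zeta|\ge\lambda$, the second bound
in \eqref{eq:rule} gives
\[
\big|T+|\zeta|^{-2}\Delta T\big|_*\lesssim\delta^2\sigma .
\]
Next,
\[
\dv T=\big((\ba_{\ka'}\cdot\nabla h)\cos\theta
-(\ba_{\ka'}\cdot\zeta)\,h\sin\theta\big)\,\ba_\ka .
\]
The two cells meet, so $|\ba_{\ka'}-\ba_\ka|\lesssim\sigma$ by \eqref{est:freeze}.
As each amplitude is orthogonal to its own wave vector,
\[
|\ba_{\ka'}\cdot\zeta|=|(\ba_{\ka'}-\ba_\ka)\cdot\xi_\ka|\lesssim\sigma\lambda .
\]
Thus $(\ba_{\ka'}\cdot\zeta)h$ is an envelope of size $\sigma\lambda$, and by
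\eqref{eq:param} so is $\ba_{\ka'}\cdot\nabla h$. Now \eqref{eq:rule} gives
$|\cS\dv T|_*\lesssim\delta\sigma\lambda^2$. Hence $|E_H|_*\lesssim\delta\sigma$,
and Lemma \ref{Lemma:Step} is proved. \qed

\subsection{Proof of Lemma \ref{Lemma:Iteration}}
Let $H=\mathrm{diag}(1,1,0)$. We first find a number $c>0$ and smooth maps
$\gamma_1,\gamma_2$ (into $\R^3$) and $\pi$ (into $\R$) on the ball
$\{Z\in\Sym:|Z|\le A\}$ such that
\begin{equation}\label{eq:decomp}
Z+\gamma_1(Z)\otimes\gamma_1(Z)+\gamma_2(Z)\otimes\gamma_2(Z)+\pi(Z)J=cH .
\end{equation}
For $s\in\R^6$, let $b_1=(1+s_1,s_2,s_3)$, $b_2=(0,1+s_4,s_5)$ and
$\Phi(s)=b_1\otimes b_1+b_2\otimes b_2+s_6J$. Then $\Phi(0)=H$ and
\[
D\Phi(0)s=\begin{pmatrix}2s_1&s_2&s_3\\ s_2&2s_4&s_5\\ s_3&s_5&0\end{pmatrix}
+s_6J .
\]
This is an isomorphism onto $\Sym$, since $J_{33}=1$. By the inverse function
theorem, $s=\Phi^{-1}(H-Z/c)$ is defined and smooth on a neighborhood of the ball
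if $c$ is large. Take $\gamma_j=\sqrt c\,b_j$ and $\pi=cs_6$.

Now let $\phi(t,y)=\max\{0,\,1-M\dist((t,y),\sty R)\}$, with $\phi=0$ if $R=0$, and
put
\[
\ba^j=\delta\phi\,\gamma_j(\delta^{-2}R)\quad(j=1,2),\qquad
q=\delta^2\phi^2\,\pi(\delta^{-2}R).
\]
Since $\phi^2R=R$, the identity \eqref{eq:decomp} gives
\begin{equation}\label{eq:cancel}
R+\ba^1\otimes\ba^1+\ba^2\otimes\ba^2+qJ=c\,\delta^2\phi^2H .
\end{equation}
The right side has zero divergence, because $\phi$ does not depend on $x$. From
$\lip{\phi}{M}\le2$, $\lip RM\le A\delta$ and the chain rule,
\begin{equation}\label{est:a}
\delta^{-1}\|\ba^j\|+\lip{\ba^j}{M}+\delta^{-2}\|q\|\le C(A).
\end{equation}

Let $K\ge\delta^{-1}$. Apply Lemma \ref{Lemma:Step} to $(\bu,\ba^1)$ with
parameters $(\delta,K,M)$, obtaining $\bg^1,\bw^1,E^1$. Then apply it to
$(\bu+\bw^1,\ba^2)$ with parameters $(\delta,K,KM)$, obtaining $\bg^2,\bw^2,E^2$.
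By \eqref{est:a} and \eqref{est:w}, the hypothesis \eqref{eq:step-hyp} holds both
times with $\Gamma$ depending only on $A$ and $B$. Set
\[
\bg=\bg^1+\bg^2,\qquad \bw=\bw^1+\bw^2,\qquad \tilde R=E^1+E^2 .
\]
Adding the two identities \eqref{eq:step} and using \eqref{eq:cancel} gives
\eqref{eq:stage}. The bound \eqref{est:stage} follows from \eqref{est:w} and
\eqref{est:a}, and $C_1$ does not depend on $B$ because $C_0$ is absolute. The
supports lie within distance $1/M+2/M$ of $\sty R$.

Finally, \eqref{est:w} and \eqref{est:E} give a constant $C=C(A,B)\ge1$,
independent of $K$, with
\[
\lip{\bu+\bw}{K^2M}\le C,\qquad
\|\tilde R\|+\delta\lip{\tilde R}{K^2M}\le C\delta^2/K .
\]
Choose $K=C/\delta$ and $C_2=C^3$, and let $\tilde M=CK^2M=C_2\delta^{-2}M$. Then
\[
\tilde M\ge\delta^{-3},\qquad \lip{\bu+\bw}{\tilde M}\le1,\qquad
\|\tilde R\|+\delta^{3/2}\lip{\tilde R}{\tilde M}\le\delta^3 .
\]
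So $(\bu+\bw,\tilde R)$ has level $(\delta^{3/2},\tilde M)$. \qed

\section{Proof of the Theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{Thm:Prandtl}}

\subsubsection{Setting up}
Write $\underline{\bu}=(\underline u,\underline v)$ and $\bu_C=(u_C,v_C)$. Choose
$\psi\in C_c^\infty(\Rp\times\Rp)$ equal to $1$ on $\Omega$. Then
$\bu_{(0)}=\psi(t,y)\underline{\bu}$, extended by zero, is bounded and Lipschitz on
$X$. (The lemmas do not require it to be divergence-free.)

By \eqref{eq:hyp}, there is a unique smooth $\R^2$-valued function $G$ with zero
mean in $x$ and $\Delta_xG=(\ptl_t-\ptl_y^2)(\underline u-u_C)$. Set
\[
R_{(0)}=\underline{\bu}\otimes\underline{\bu}-\bu_C\otimes\bu_C
+\begin{pmatrix}\nabla_xG+(\nabla_xG)^T-(\nabla_x\cdot G)I_2&0\\0&0\end{pmatrix}.
\]
This stress is symmetric and Lipschitz, with $\sty R_{(0)}\subset D$, and we extend
it by zero. By the two-dimensional form of \eqref{eq:S},
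\begin{equation}\label{eq:initial}
\big(\cF(\underline{\bu})-\dv R_{(0)}\big)_i=\cF(\bu_C)_i=-\ptl_{x_i}P,
\qquad i=1,2 .
\end{equation}

\subsubsection{The iteration}\label{sec:iteration}
Let $A=16(1+\|R_{(0)}\|)$ and $B=\|\bu_{(0)}\|+C_1(A)$, and let $C_2=C_2(A,B)$. For
every sufficiently large $M_0$, the pair $(\bu_{(0)},R_{(0)})$ has level
$(\frac14,M_0)$. Define
\[
\delta_0=\tfrac14,\qquad \delta_{n+1}=\delta_n^{3/2},\qquad
M_{n+1}=C_2\delta_n^{-2}M_n .
\]
Then $\sum\delta_n\le1$ and $\sum1/M_n\le2/M_0$. Also
$M_{n+1}\delta_{n+1}^4=C_2M_n\delta_n^4$, so
\begin{equation}\label{eq:Mn}
M_{n+1}\le C_2^{n+1}M_0\,\delta_n^{-6}.
\end{equation}
Apply Lemma \ref{Lemma:Iteration} repeatedly. From $(\bu_{(n)},R_{(n)})$ of level
$(\delta_n,M_n)$ it produces $\bg_{(n)}$, $\bw_{(n)}$, $q_{(n)}$ and a pair
$(\bu_{(n+1)},R_{(n+1)})$ of level $(\delta_{n+1},M_{n+1})$, where
$\bu_{(n+1)}=\bu_{(n)}+\bw_{(n)}$. The hypothesis $\|\bu_{(n)}\|\le B$ persists, by
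\eqref{est:stage} and $\sum\delta_n\le1$.

\subsubsection{Convergence and regularity}
By \eqref{est:stage}, the series $\bw=\sum\bw_{(n)}$, $\bg=\sum\bg_{(n)}$ and
$q=\sum q_{(n)}$ converge uniformly, and
\begin{equation}\label{eq:limit-bounds}
\dv\bw=0,\qquad \bw=\Delta\bg,\qquad \|\bw\|\le C_1,\qquad \|\bg\|\le C_1/M_0 .
\end{equation}
The set $\sty(\bw,q)$ lies within distance $6/M_0$ of $\sty R_{(0)}$, so it is a
compact subset of $\Omega$ when $M_0$ is large. Since $\|R_{(n)}\|\to0$, summing
\eqref{eq:stage} gives
\begin{equation}\label{eq:limit}
\cF(\bu_{(0)}+\bw)-\cF(\bu_{(0)})=-\dv(R_{(0)}+qJ).
\end{equation}

We have $\|\bw_{(n)}\|\le C_1\delta_n$ and
$\lip{\bw_{(n)}}{M_{n+1}}\le\lip{\bu_{(n+1)}}{M_{n+1}}+\lip{\bu_{(n)}}{M_n}\le2$.
Interpolating separately in $(t,x)$ and in $y$, and using \eqref{eq:Mn}, we obtain
\begin{align*}
[\bw_{(n)}]_{\alpha,\beta}
&\le C\big(\delta_n^{1-\alpha}M_{n+1}^{3\alpha}
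+\delta_n^{1-\beta}M_{n+1}^{\beta}\big)\\
&\le C\,C_2^{n+1}M_0\big(\delta_n^{1-19\alpha}+\delta_n^{1-7\beta}\big)
\end{align*}
for $0<\alpha<\frac1{19}$ and $0<\beta<\frac17$, with $C$ independent of $n$. This
is summable, since $\delta_n=4^{-(3/2)^n}$. Hence $[\bw]_{\alpha,\beta}<\infty$.

\subsubsection{Weak convergence}\label{sec:weak}
For $\varphi\in C_c^\infty(X)$, \eqref{eq:limit-bounds} gives
\[
\Big|\int\bw\,\varphi\,dz\Big|=\Big|\int\bg\,\Delta\varphi\,dz\Big|
\le\frac{C_1}{M_0}\|\Delta\varphi\|_{L^1}.
\]
The bound $\|\bw\|\le C_1$ is independent of $M_0$, and test functions are dense in
$L^1$. So $\bw\rightharpoonup0$ weakly-$*$ in $L^\infty$ as $M_0\to\infty$.

\subsubsection{Conclusion}
Since $\bu_{(0)}=\underline{\bu}$ on the support of $\bw$, the expansion
\eqref{eq:expand} shows that the left side of \eqref{eq:limit} equals
$\cF(\underline{\bu}+\bw)-\cF(\underline{\bu})$. Here $\dv(qJ)=(0,0,\ptl_yq)$. So
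by \eqref{eq:initial}, the first two components of $\cF(\underline{\bu}+\bw)$ equal
$-\nabla_xP$. The field $\underline{\bu}+\bw$ is continuous and divergence-free. It
agrees with $\bu_C$ for $(t,y)\notin\Omega$, so it has the same initial and boundary
values. It is therefore a weak solution to \eqref{eq:Prandtl} that satisfies
\eqref{eq:holder} and \eqref{eq:support}. Letting $M_0$ run through a sequence of
large numbers tending to infinity gives the solutions $(u_k,v_k)$. \qed

\subsection{Proof of Theorem \ref{Thm:Euler}}
Take $J=I$ and $\Omega=(0,1)^2$. Choose a nonzero $f\in C_c^\infty(\Omega)$, and put
\[
\mathbf{f}=(f(t,y),0,0),\qquad \bu_{(0)}=\Delta\mathbf{f},\qquad
R_{(0)}=\bu_{(0)}\otimes\bu_{(0)}+\cS(\ptl_t-\ptl_y^2)\mathbf{f} .
\]
Then $\bu_{(0)}\not\equiv0$, $\dv\bu_{(0)}=0$ and $\cF(\bu_{(0)})=\dv R_{(0)}$.
Sections \ref{sec:iteration}--\ref{sec:weak} used only that $\bu_{(0)}$ is bounded
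and Lipschitz, and that $R_{(0)}$ is symmetric and Lipschitz with $\sty R_{(0)}$
compact in $\Omega$. They therefore apply here. By \eqref{eq:limit},
$\bu=\bu_{(0)}+\bw$ satisfies $\cF(\bu)+\nabla q=0$ and $\dv\bu=0$ on $X$, and it
has the stated regularity. It is nonzero for large $M_0$, because
$\bw\rightharpoonup0$. As $\sty(\bu,q)$ is a compact subset of $(0,1)^2$, the
periodic extension of $(\bu,q)$ in $y$ is the required solution. \qed

\begin{thebibliography}{99}

\bibitem{BMT23} D.~W. Boutros, S. Markfelder and E.~S. Titi, \emph{Nonuniqueness of
generalised weak solutions to the primitive and Prandtl equations},
arXiv:2305.14505.

\bibitem{BMT26} D.~W. Boutros, S. Markfelder and E.~S. Titi, \emph{A generalized
framework for $L^r$ convex integration and its application to geophysical models},
arXiv:2606.12192.

\bibitem{BMNV} T. Buckmaster, N. Masmoudi, M. Novack and V. Vicol,
\emph{Intermittent convex integration for the 3D Euler equations}, Ann. of Math.
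Studies 217, Princeton University Press, 2023.

\bibitem{CDS} S. Conti, C. De Lellis and L. Sz\'ekelyhidi, Jr., \emph{$h$-principle
and rigidity for $C^{1,\alpha}$ isometric embeddings}, Abel Symp. 7, Springer, 2012,
83--116.

\bibitem{DIS} C. De Lellis, D. Inauen and L. Sz\'ekelyhidi, Jr., \emph{A
Nash--Kuiper theorem for $C^{1,\frac15-\delta}$ immersions of surfaces in 3
dimensions}, Rev. Mat. Iberoam. 34 (2018), 1119--1152.

\bibitem{DS09} C. De Lellis and L. Sz\'ekelyhidi, Jr., \emph{The Euler equations as
a differential inclusion}, Ann. of Math. 170 (2009), 1417--1436.

\bibitem{DS13} C. De Lellis and L. Sz\'ekelyhidi, Jr., \emph{Dissipative continuous
Euler flows}, Invent. Math. 193 (2013), 377--407.

\bibitem{EPP} A. Enciso, J. Pe\~nafiel-Tom\'as and D. Peralta-Salas, \emph{Steady 3d
Euler flows via a topology-preserving convex integration scheme}, arXiv:2501.13632.

\bibitem{Isett} P. Isett, \emph{H\"older continuous Euler flows in three dimensions
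with compact support in time}, Ann. of Math. Studies 196, Princeton University
Press, 2017.

\bibitem{IO} P. Isett and S.-J. Oh, \emph{On nonperiodic Euler flows with H\"older
regularity}, Arch. Ration. Mech. Anal. 221 (2016), 725--804.

\bibitem{IV} P. Isett and V. Vicol, \emph{H\"older continuous solutions of active
scalar equations}, Ann. PDE 1 (2015), Art. 2.

\bibitem{LWY16} C.-J. Liu, Y.-G. Wang and T. Yang, \emph{On the ill-posedness of the
Prandtl equations in three-dimensional space}, Arch. Ration. Mech. Anal. 220 (2016),
83--108.

\bibitem{LWY17} C.-J. Liu, Y.-G. Wang and T. Yang, \emph{A well-posedness theory for
the Prandtl equations in three space variables}, Adv. Math. 308 (2017), 1074--1126.

\bibitem{LX} T. Luo and Z. Xin, \emph{H\"older continuous solutions to the
three-dimensional Prandtl system}, arXiv:1804.04285.

\bibitem{Nash} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954),
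383--396.

\bibitem{OS99} O.~A. Oleinik and V.~N. Samokhin, \emph{Mathematical models in
boundary layer theory}, Chapman \& Hall/CRC, 1999.

\bibitem{SC98} M. Sammartino and R.~E. Caflisch, \emph{Zero viscosity limit for
analytic solutions of the Navier--Stokes equation on a half-space. I}, Comm. Math.
Phys. 192 (1998), 433--461.

\bibitem{TZ} T. Tao and L. Zhang, \emph{H\"older continuous periodic solution of
Boussinesq equation with partial viscosity}, arXiv:1611.08124.

\bibitem{XZ04} Z. Xin and L. Zhang, \emph{On the global existence of solutions to
the Prandtl's system}, Adv. Math. 181 (2004), 88--133.

\end{thebibliography}

\end{document}
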